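# Nearly Sharp Gaussian Perimeter Bounds for High-Dimensional Convex Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest Gaussian perimeter $\Gamma_n$ of a convex set in $\mathbb R^n$. Its order is known to be $n^{1/4}$, but the leading constant has only been located between $0.3125$ and $0.59$. We prove that the constant is at most $(32\pi)^{-1/4}=0.3158\ldots$, which determines it to within $1.1\%$. For polyhedra circumscribed about a centered ball we determine it exactly, and show that Nazarov's random construction is asymptotically optimal. The proof adapts the idea behind additive faithfulness in convex regression: second derivatives of one sign cannot cancel in an average. We use this idea to thicken the boundary into a layer of constant mass, and to show that nearby facets rarely have negatively correlated normals. An entropy inequality, proved one slice at a time, then bounds the perimeter.

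## 1. Introduction

Convexity limits how much boundary a set can have. Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$, with density $\varphi_n$. For closed convex sets $K$ with nonempty interior, define
$$\operatorname{Per}(K)=\int_{\partial K}\varphi_n\,d\mathcal H^{n-1},\qquad \Gamma_n=\sup_K\operatorname{Per}(K).$$
Finding $\Gamma_n$ is the reverse isoperimetric problem for Gaussian measure. Its order of growth has been known since 2003, while the leading constant has remained open.

In this paper we show that $\Gamma_n\le(0.3159+o(1))\,n^{1/4}$. This reduces the ratio between the best upper and lower bounds from about $1.9$ to about $1.01$. When all facets are equidistant from the origin, we close the gap completely. For general convex sets a gap of one percent remains, and we do not prove that $\Gamma_n/n^{1/4}$ converges.

Gaussian perimeter governs the complexity of learning convex sets (Klivans, O'Donnell and Servedio, 2008) and enters their approximation by polytopes (De, Nadimpalli and Servedio, 2023). For polyhedra it is the density of a Gaussian maximum (Chernozhukov, Chetverikov and Kato, 2015). It is also the source of the dimension factor in the Berry–Esseen bound of Bentkus (2003); see Ling (2026) and Zhilova (2026) for recent sharp forms of that bound.

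Ball (1993) proves $\Gamma_n\le4n^{1/4}$. Nazarov (2003) shows that this order is correct, with asymptotic constant between $e^{-5/4}\approx0.2865$ and $(2\pi)^{-1/4}\approx0.632$. Raič (2019) lowers the upper constant to $0.59$, which is to our knowledge the best previous value. Nadimpalli and Pascale (2025) reanalyze Nazarov's construction using the convex influences of De, Nadimpalli and Servedio (2021), and draw attention to the remaining gap. Ivanisvili and Xie (2026) raise the lower constant to $0.3125\ldots$. We reprove this lower bound in Section 6. Our contribution is the upper bounds.

Our starting point is the work of Xu, Chen and Lafferty (2014) on variable screening. They show that, under a condition on the design, a convex function cannot depend on a variable whose additive component vanishes. The reason is that its second derivative in that variable is nonnegative, so averaging over slices cannot hide it. We use a quantitative form of this argument twice. It is applied first to the Laplacian of a convex function that defines $K$. It is then applied to a mixed Laplacian on two coupled copies of $\mathbb R^n$, which also turns out to have a sign.

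Section 2 summarizes the results. Section 3 develops the bounds that come from slices, and Section 4 treats the correlations between normals. Section 5 proves the upper bounds, and Section 6 the lower bound. Three technical proofs are given in a supplement.

## 2. Overview of Results

We begin with notation. Throughout, $\omega=n^{1/4}$ and $Z\sim\gamma$. The standard normal density and distribution function are $\varphi$ and $\Phi$, and
$$\lambda(\eta)=\frac{\varphi(\eta)}{\Phi(\eta)},\qquad \operatorname{ent}(p)=p\log\frac1p,\qquad w(u)=\frac{e^{-u^2}}{\sqrt\pi},\qquad G(y)=e^{y-e^y}.$$
The function $\lambda$ is decreasing, and $-\eta\le\lambda(\eta)\le1+|\eta|$. The function $w$ is the limiting density of $|Z|-\sqrt n$, and $G$ is a Gumbel density.

A *polyhedron* is a set $K=\{f\le0\}$ with nonempty interior, where
$$f(x)=\max_i\ell_i(x),\qquad \ell_i(x)=v_i\cdot x-h_i,$$
and the $v_i$ are finitely many distinct unit vectors. We call $h_i$ the *height* of constraint $i$, and write $K_t=\{f\le t\}$. Let $g_i$ be the probability that the orthogonal projection of $Z$ onto the hyperplane $\{\ell_i=0\}$ lies in $K$. Then $\operatorname{Per}(K)=\sum_i g_i\varphi(h_i)$.

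It suffices to take the supremum defining $\Gamma_n$ over polyhedra. Indeed, we may first intersect $K$ with a large ball. We may then approximate by polytopes, since the boundary measure of a convex body is weakly continuous in the Hausdorff metric (Schneider, 2014, Section 4.2).

### 2.1. Faithful slices

Nazarov's upper bound uses the fact that the outer normal cylinders over the facets are disjoint, so that
$$\sum_i g_i\,(1-\Phi(h_i))\le1-\gamma(K).\tag{2.1}$$
This discards the mass lying beyond the lower-dimensional faces. Our first result recovers that loss when the normals are nonnegatively correlated.

**Theorem 1.** *If $v_i\cdot v_j\ge0$ for all $i,j$, then*
$$\sum_i g_i\operatorname{ent}(\Phi(h_i))\le\operatorname{ent}(\gamma(K)).$$

For large heights, $\operatorname{ent}(\Phi(h))\sim1-\Phi(h)$. In effect, the theorem replaces $1-p$ by $p\log(1/p)$ on the right side of (2.1).

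### 2.2. Positivity

The hypothesis of Theorem 1 fails for a general polyhedron. We show that it holds approximately at the scale $1/\omega$, which is the scale relevant to the perimeter. Standard Gaussian vectors $X,X'$ are called *$r$-correlated* if they are jointly Gaussian with cross-covariance $rI$.

**Theorem 2.** *Let $f=f_n$ satisfy $\mathbb E[Z\cdot\nabla f(Z)]\le C_0\omega$, where $C_0$ is fixed. Fix $a,L>0$, put $s=a/\omega^2$, and let $X,X'$ be $(1-s)$-correlated. Then, as $n\to\infty$,*
$$\frac1{\sqrt s}\,\mathbb E\Big(f\big(X'-L\sqrt s\,\nabla f(X)\big)-f(X')\Big)_+\longrightarrow0 .$$

In words, a short step against one normal rarely moves a nearby point toward another facet.

### 2.3. Asymptotic analysis

Let $\Gamma_n^\circ$ be the supremum of $\operatorname{Per}(K)$ over polyhedra whose heights are all equal and positive. Define
$$\kappa=\sup_{\rho>0,\ b\in\mathbb R}\ \rho\int w(u)\,G(\rho^2u+b)\,du .$$
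Numerically, $\kappa\approx0.31258$. Combining the preceding ideas gives our main theorem.

**Theorem 3.** *We have*
$$\kappa\le\liminf_{n\to\infty}\frac{\Gamma_n}{n^{1/4}}\le\limsup_{n\to\infty}\frac{\Gamma_n}{n^{1/4}}\le(32\pi)^{-1/4}=0.3158\ldots,$$
*and*
$$\lim_{n\to\infty}\frac{\Gamma_n^\circ}{n^{1/4}}=\kappa .$$

## 3. Faithfulness of Slices

We first record two known facts, both used by Nazarov (2003). Let $\sigma_K$ be the measure $\varphi_n\,d\mathcal H^{n-1}$ on $\partial K$, and let $h(y)$ be the height of the facet containing $y$. Let $\chi_n$ be the density of $|Z|$, and put
$$w_n(u)=(1+u/\sqrt n)\,\chi_n(\sqrt n+u).$$
By Stirling's formula $w_n\to w$ pointwise. The convergence is uniform because each $w_n$ is unimodal with mode zero. We set $w_n=w=0$ at $\pm\infty$.

**Lemma 3.1.** *Let $K$ be a polyhedron.*

*(a) For $L\ge0$, we have $\sum_{i:\,h_i\le L}g_i\varphi(h_i)\le L+1$.*

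*(b) Suppose all heights are positive. Let $\sqrt n+U\in(0,\infty]$ be the distance from the origin to $\partial K$ in a uniformly random direction. Then, for bounded measurable $\psi$,*
$$\int\psi(|y|-\sqrt n)\,h(y)\,d\sigma_K(y)=\sqrt n\;\mathbb E[\psi(U)w_n(U)].$$

*Proof.* The hazard rate $\varphi/(1-\Phi)$ is increasing, and is at most $L+1$ at $L$. So (a) follows from (2.1). Part (b) is the change of variables from $\partial K$ to the unit sphere, under which $h(y)\,d\mathcal H^{n-1}(y)$ becomes $|y|^n$ times spherical area. ∎

### 3.1. Additive components and parallel sets

The boundary has Gaussian measure zero, so it is hard to reach by probabilistic arguments. The next lemma lets us replace it by a layer.

**Lemma 3.2.** *For every polyhedron $K$ and $t\ge0$,*
$$\operatorname{Per}(K_t)\ge\operatorname{Per}(K)-t\sqrt{n/2}.$$

*Proof.* On $[0,\infty)$, the function $p(t)=\operatorname{Per}(K_t)$ is a density for $f(Z)$. It is continuous there. Indeed, on the hyperplane of facet $i$, every other constraint either is nondegenerate or has normal $-v_i$ and holds identically.

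Let $\Psi$ be smooth, with $\Psi'\ge0$ compactly supported in $(0,\infty)$. Put $F=\Psi(f)$. The additive components of $F$ are
$$F_k(x_k)=\mathbb E[F(Z)\mid Z_k=x_k]-\mathbb EF(Z).$$
The function $f_\beta=\beta^{-1}\log\sum_ie^{\beta\ell_i}$ is smooth and convex. Its diagonal second derivatives are nonnegative, so
$$\Delta\Psi(f_\beta)\ge\Psi''(f_\beta)|\nabla f_\beta|^2.$$
Integrate by parts twice and let $\beta\to\infty$. Since $|\nabla f|=1$ almost everywhere,
$$\int\Psi''p\le\sum_{k=1}^n\mathbb E\big[F_k(Z_k)(Z_k^2-1)\big]\le\sqrt{2n\operatorname{Var}F(Z)}\le\sqrt{n/2}\int\Psi' .$$
Hence $p(t)+t\sqrt{n/2}$ has nonnegative distributional derivative. ∎

**Remark 3.1.** Since $\int_0^\infty p\le1$, the lemma already gives $\Gamma_n\le(2n)^{1/4}$. This derives Ball's theorem from second-order Hermite coefficients, a possibility raised by Nadimpalli and Pascale (2025).

### 3.2. An entropy inequality

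We now view $K$ from a point $x$ at scale $\sqrt s$. Define
$$F(s,x)=\mathbb P(x+\sqrt sZ\in K),\qquad b(s,x)=\mathbb E[Z\mid x+\sqrt sZ\in K].$$
The polyhedron $(K-x)/\sqrt s$ has heights $\eta_i=(h_i-v_i\cdot x)/\sqrt s$. Let $g_i(s,x)$ be its facet probabilities, and put
$$D(s,x)=\sum_ig_i(s,x)\operatorname{ent}(\Phi(\eta_i)),\qquad R(s,x)=\sum_ig_i(s,x)\,\varphi(\eta_i)\big(\lambda(\eta_i)+v_i\cdot b(s,x)\big).$$

**Lemma 3.3.** *For every polyhedron, every $x$ and every $s_0>0$,*
$$D(s_0,x)-\operatorname{ent}(F(s_0,x))=\int_0^{s_0}\mathbb E\,R\big(s,\,x+\sqrt{s_0-s}\,Z\big)\,\frac{ds}{2s}.$$

The proof, given in Section 8.1, applies de Bruijn's identity to $K$ and to each of its halfspaces. The term $\lambda(\eta_i)+v_i\cdot b$ compares the mean of a one-dimensional marginal of $K$ with that of a halfspace. We bound it slice by slice.

**Lemma 3.4.** *Let $A$ be a closed convex set with $\gamma(A)>0$, contained in $\{z:v\cdot z\le\eta\}$, where $|v|=1$. For $L\ge\max(\eta,0)$,*
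$$\gamma(A)\big(\lambda(\eta)+v\cdot\mathbb E[Z\mid Z\in A]\big)\le\varphi(L-\eta)+\big(\eta+\lambda(\eta)\big)\,\gamma\{z\in A:z-Lv\notin A\}.$$

*Proof.* A nonempty slice of $A$ in direction $v$ is an interval with endpoints $-\infty\le\alpha\le\beta\le\eta$. It contributes $\int_\alpha^\beta(\zeta+\lambda(\eta))\varphi(\zeta)\,d\zeta$ to the left side.

Suppose $\alpha\le\eta-L$. Since $\lambda(\eta)\le\lambda(\beta)$, the contribution is at most
$$\int_\alpha^\beta(\zeta+\lambda(\beta))\varphi(\zeta)\,d\zeta=\varphi(\alpha)-\lambda(\beta)\Phi(\alpha)\le\varphi(L-\eta).$$
Suppose instead that $\alpha>\eta-L$. Then every point $z$ of the slice has $z-Lv\notin A$, and $\zeta+\lambda(\eta)\le\eta+\lambda(\eta)$ on the slice. Averaging over slices proves the lemma. ∎

*Proof of Theorem 1.* By hypothesis, $K-Lv_i\subseteq K$ for all $i$ and all $L\ge0$. Apply Lemma 3.4 to $A=(K-x)/\sqrt s$ and let $L\to\infty$. This gives $\lambda(\eta_i)+v_i\cdot b\le0$, so $R\le0$. Now use Lemma 3.3 with $s_0=1$ and $x=0$. ∎

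**Example 3.1.** If the normals are orthogonal, then $g_i=\prod_{j\ne i}\Phi(h_j)$ and Theorem 1 holds with equality. For the slab $\{|x_1|\le\delta\}$, as $\delta\to0$, the left side tends to $\log2$ and the right side to zero. Some control of negative correlations is therefore necessary.

## 4. Positivity of Overlaps

Write $\mathbb E_r$ for expectation over an $r$-correlated pair $(X,X')$, and put
$$q(r)=\mathbb E_r[\nabla f(X)\cdot\nabla f(X')],\qquad H=\mathbb E[Z\cdot\nabla f(Z)].$$
By the Hermite expansion of $\nabla f$, the function $q$ is nonnegative and nondecreasing on $[0,1]$, with $q(1)=1$.

**Theorem 4.1.** *Let $0<T\le1$, $0<S\le\frac12$, $0<\tau_0\le\tau$ and $1-S\le r_0\le1$. Then*
$$\frac1{\tau_0}\mathbb E_{r_0}\big(f(X'-\tau_0\nabla f(X))-f(X')\big)_+\le q(1-T)-q(1-2S)+\frac{2TH}\tau+\frac{2\tau}{\sqrt S}+\frac{2\tau^2}S .$$

We explain the idea before giving the proof. We maximize over pairs of constraints, with a reward for negatively correlated normals. The resulting function has a nonpositive mixed Laplacian, so the expected reward can only grow as the two copies decorrelate. For the same reason this Laplacian cannot cancel in an average, and that forces the reward to be small at moderate correlation.

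The conclusion is an analogue of Talagrand's positivity principle for spin glasses, but it needs no perturbation of $f$. The interpolation formula goes back to Slepian (1962). Coupled copies are standard in spin glass theory (Talagrand, 2011), and Step 3 follows the passage from chaos to multiple peaks in Chatterjee (2014).

*Proof.* Define
$$Q(x,x')=\max_{i,j}\big[\ell_i(x)+\ell_j(x')-\tau\,v_i\cdot v_j\big]-f(x)-f(x').$$
Then $|Q|\le\tau$. Choosing $i$ to be the maximizer at $x$ gives $Q\ge f(x'-\tau\nabla f(x))-f(x')$. By convexity of $f$, it therefore suffices to bound $\mathbb E_{r_0}Q_+/\tau$.

**Step 1: the mixed Laplacian has a sign.** Let $Q_\beta$ be obtained from $Q$ by replacing each of its three maxima by $\beta^{-1}\log\sum\exp(\beta\,\cdot)$. It is smooth with bounded derivatives, and $|Q_\beta|\le\tau$. Let $\pi$ be the probability distribution on pairs $(i,j)$ proportional to $\exp\beta[\ell_i(x)+\ell_j(x')-\tau v_i\cdot v_j]$. With $\Box=\sum_k\partial_{x_k}\partial_{x_k'}$, we have
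$$\Box Q_\beta=\beta\big(\mathbb E_\pi[v_i\cdot v_j]-\mathbb E_\pi v_i\cdot\mathbb E_\pi v_j\big).$$
The distribution $\pi$ maximizes the mean of $\ell_i+\ell_j-\tau v_i\cdot v_j$ plus $\beta^{-1}$ times the Shannon entropy. The product of its marginals gives the same mean to $\ell_i+\ell_j$ and has no smaller entropy. It therefore cannot give a smaller mean to $v_i\cdot v_j$. Hence $\Box Q_\beta\le0$.

For smooth $W$ with bounded derivatives, $\frac d{dr}\mathbb E_rW=\mathbb E_r\Box W$. Thus $\mathbb E_rQ_\beta$ is nonincreasing in $r$. Since $Q_\beta+\tau\ge0$, we also have
$$\frac d{dr}\,\mathbb E_r\frac{(Q_\beta+\tau)^2}2\le\mathbb E_r[\nabla_xQ_\beta\cdot\nabla_{x'}Q_\beta].$$
As $\beta\to\infty$, we have $Q_\beta\to Q$ uniformly, and the gradients converge boundedly almost everywhere. So $\mathbb E_rQ$ is nonincreasing in $r$, and
$$\int_{1-2S}^{1-S}\mathbb E_r[\nabla_xQ\cdot\nabla_{x'}Q]\,dr\ge-2\tau^2 .\tag{4.1}$$

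**Step 2: bounding the mean.** By (4.1), there is $r\in[1-2S,1-S]$ at which the integrand is at least $-2\tau^2/S$. Almost surely the maximizing pair $(i,j)$ is unique, and then
$$Q\le-\tau\,v_i\cdot v_j=-\tau\,(\nabla f(X)+\nabla_xQ)\cdot(\nabla f(X')+\nabla_{x'}Q).$$
Write $X'=rX+\sqrt{1-r^2}\,Z$ and integrate by parts in $Z$. This gives
$$\big|\mathbb E_r[\nabla f(X)\cdot\nabla_{x'}Q]\big|=\frac{|\mathbb E[Q\;\nabla f(X)\cdot Z]|}{\sqrt{1-r^2}}\le\frac\tau{\sqrt S}.$$
The other cross term is bounded in the same way. Since $r\le r_0$,
$$\mathbb E_{r_0}Q\le\mathbb E_rQ\le\tau\Big(-q(1-2S)+\frac{2\tau}{\sqrt S}+\frac{2\tau^2}S\Big).\tag{4.2}$$

**Step 3: bounding the negative part.** Put $\theta=1-T$. Given $x$, let $I$ be the maximizing index at the random point $\theta x+\sqrt{1-\theta^2}\,Z$. Define
$$\bar v(x)=\mathbb E\,v_I,\qquad d(x)=f(x)-\mathbb E\,\ell_I(x)\ge0.$$
Choose such indices independently for $x$ and $x'$, and average. This yields
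$$Q(x,x')\ge-d(x)-d(x')-\tau\,\bar v(x)\cdot\bar v(x').$$
Now $\mathbb E|\bar v(X)|^2=q(\theta^2)\le q(1-T)$. Also, if $Y$ is $\theta$-correlated with $X$, then
$$\mathbb E\,d(X)=\mathbb E[\nabla f(Y)\cdot(Y-X)]=TH.$$
Hence $\mathbb E_{r_0}Q_-\le2TH+\tau q(1-T)$. Adding this to (4.2) proves the theorem. ∎

*Proof of Theorem 2.* Fix an integer $J\ge1$. Let $t_1=\max(1,a,L\sqrt a)$ and $t_{k+1}=2J^4t_k^2$. For large $n$ and each $k\le J$, Theorem 4.1 applies with $r_0=1-s$, $\tau_0=L\sqrt s$ and
$$T=t_k/\omega^2,\qquad\tau=Jt_k/\omega,\qquad S=J^2\tau^2 .$$
Its right side is at most
$$q(1-t_k/\omega^2)-q(1-t_{k+1}/\omega^2)+(2C_0+4)/J.$$
The differences of $q$ telescope, so for some $k$ this bound is at most $(2C_0+5)/J$. Since $J$ is arbitrary, the theorem follows. ∎

## 5. Analysis of the Maximal Perimeter

We now prove the upper bounds in Theorem 3. First we replace a nearly extremal polyhedron by one that approximately satisfies the entropy inequality near a typical point. We then pass to a one-dimensional limit. Below, $C$ denotes an absolute constant, and $\varepsilon\in(0,1)$ is fixed until the last step.

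### 5.1. Finite-dimensional setting

**Definition 5.1.** A polyhedron is *$\varepsilon$-regular* if its heights lie in $[\varepsilon\omega,\omega/\varepsilon]$ and its perimeter is at least $2\varepsilon\omega$.

**Lemma 5.1.** *Deleting all constraints with heights outside $[\varepsilon\omega,\omega/\varepsilon]$ decreases the perimeter of a polyhedron by at most $C\varepsilon\omega+1$.*

*Proof.* Deleting constraints can only enlarge the remaining facets. First delete those with $h_i<\varepsilon\omega$. By Lemma 3.1(a), this costs at most $\varepsilon\omega+1$. All heights are now positive, so Lemma 3.1(b) gives $\int h\,d\sigma_K\le C\omega^2$. The facets with $h_i>\omega/\varepsilon$ therefore contribute at most $C\varepsilon\omega$. ∎

Let $D_t$ and $F_t$ be the functions of Section 3.2 for the polyhedron $K_t$. For $s=a/\omega^2<1$, define
$$\mathcal E_n(a,t)=\mathbb E\Big(D_t\big(s,\sqrt{1-s}\,Z\big)-\operatorname{ent}F_t\big(s,\sqrt{1-s}\,Z\big)\Big)_+ .$$

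**Proposition 5.1.** *For any sequence of $\varepsilon$-regular polyhedra with $n\to\infty$, and any fixed $a>0$,*
$$\omega\int_0^{\varepsilon/\omega}\mathcal E_n(a,t)\,dt\longrightarrow0.$$

This is an asymptotic version of Theorem 1 that makes no assumption on the normals. It is deduced from Lemmas 3.3 and 3.4 and Theorem 2 in Section 8.2.

Consider the sum $\sum_{a\in\mathbb N}2^{-a}\min(1,\mathcal E_n(a,t))$, with undefined minima set equal to one. By the proposition, its average over $[0,\varepsilon/\omega]$ tends to zero. We can thus choose $t_n\in[0,\varepsilon/\omega]$ such that
$$\mathcal E_n(a,t_n)\to0\ \text{ for every }a\in\mathbb N,\qquad \operatorname{Per}(K_{t_n})\ge\operatorname{Per}(K)-\varepsilon\omega .\tag{5.1}$$
The second statement follows from Lemma 3.2.

### 5.2. Limiting setting

Let $\sigma_n$ be the image of $\omega^{-1}\sigma_{K_{t_n}}$ under the map
$$y\mapsto(u,\rho)=\big(|y|-\sqrt n,\ h(y)/\omega\big)\in\mathbb R\times[\varepsilon,2/\varepsilon].$$
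Let $U_n$ be the variable of Lemma 3.1(b) for $K_{t_n}$. That lemma reads
$$\int\psi(u)\,\rho\,d\sigma_n=\mathbb E[\psi(U_n)w_n(U_n)].\tag{5.2}$$
In particular, the measures $\sigma_n$ are bounded and tight. Along a subsequence, $\sigma_n\to\sigma$ weakly with convergence of total masses, and $U_n\to U$ in law on $[-\infty,\infty]$. Put $P(u)=\mathbb P(U>u)$.

**Proposition 5.2.** *The function $P$ is locally absolutely continuous on $\mathbb R$. For $j=-1,0,1$, the $u$-marginal of $\rho^j\,d\sigma$ has a density $m_j$, and almost everywhere*
$$m_1=-wP',\qquad m_{-1}\le w\operatorname{ent}(P).$$

The proof is in Section 8.3.

*Proof of the upper bounds in Theorem 3.* Choose polyhedra whose perimeters, divided by $\omega$, converge to $\limsup\Gamma_n/\omega$. This number is finite by Remark 3.1 and positive by Section 6. For small $\varepsilon$, the deletion in Lemma 5.1 makes them $\varepsilon$-regular for large $n$. By (5.1), the construction above then gives
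$$\limsup\Gamma_n/\omega\le\int m_0+C\varepsilon.$$
The Cauchy–Schwarz inequality in $\rho$ gives $m_0^2\le m_{-1}m_1$. A second application, in $u$, gives
$$\int m_0\le\int w\sqrt{-P'\operatorname{ent}(P)}\le\Big(\int w^2\Big)^{1/2}\Big(\int_0^1p\log\frac1p\,dp\Big)^{1/2}=\frac{(2\pi)^{-1/4}}2 .$$
This equals $(32\pi)^{-1/4}$. Letting $\varepsilon\to0$ proves the upper bound for $\Gamma_n$.

Now carry out the same construction for $\Gamma_n^\circ$. The deletion removes either every constraint or none. For small $\varepsilon$ it removes none, because the perimeter stays positive. The heights of $K_{t_n}$ are still equal, so along a subsequence $\sigma$ is supported on a single value of $\rho$. Proposition 5.2 becomes
$$m_0=-wP'/\rho,\qquad -P'\le\rho^2P\log(1/P).$$

On the interval where $0<P<1$, the function $y=\log\log(1/P)$ satisfies $0\le y'\le\rho^2$. It cannot diverge at a finite endpoint, so this interval is empty or all of $\mathbb R$. In the first case $P$ is constant and $m_0=0$.

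In the second case, put $b=y(0)$. Then $|y(u)-b|\le\rho^2|u|$, and hence $w(u)\le w((y(u)-b)/\rho^2)$. Since $-P'=G(y)\,y'$,
$$\int m_0\le\frac1\rho\int_{\mathbb R} w\Big(\frac{y-b}{\rho^2}\Big)G(y)\,dy=\rho\int w(u)\,G(\rho^2u+b)\,du\le\kappa .$$
Letting $\varepsilon\to0$ gives $\limsup\Gamma_n^\circ/\omega\le\kappa$. ∎

## 6. Random Polyhedra

It remains to show that $\liminf\Gamma_n^\circ/\omega\ge\kappa$. The construction is that of Nazarov (2003), and the resulting numerical bound is due to Ivanisvili and Xie (2026).

Fix $\rho>0$ and $b\in\mathbb R$, and let $h=\rho\omega$. For $\Theta$ uniform on the unit sphere, put $c_n(r)=\mathbb P(r\Theta_1>h)$. Let $K$ be the intersection of a Poisson number of halfspaces, with mean $e^b/c_n(\sqrt n)$. Each has height $h$, and the normals are independent and uniform. The variable $U$ of Lemma 3.1(b), averaged over $K$, satisfies
$$\mathbb P(U>u)=\exp\Big(-e^b\,\frac{c_n(\sqrt n+u)}{c_n(\sqrt n)}\Big).$$
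Let $r=\sqrt n+u$ with $u$ fixed, and put $z=h/r$. Then $z\to0$ and $nz^2\to\infty$. Up to a factor depending only on $n$, the cap probability $c_n(r)$ equals
$$\int_z^1(1-\zeta^2)^{(n-3)/2}\,d\zeta=(1+o(1))\,\frac{(1-z^2)^{(n-1)/2}}{nz}.$$
It follows that $c_n(\sqrt n+u)/c_n(\sqrt n)\to e^{\rho^2u}$. So $U$ converges in law to a variable with density $\rho^2G(\rho^2u+b)$. By Lemma 3.1(b),
$$\frac{\mathbb E\operatorname{Per}(K)}\omega=\frac{\mathbb E\,w_n(U)}\rho\longrightarrow\rho\int w(u)\,G(\rho^2u+b)\,du .$$
Since $\Gamma_n\ge\Gamma_n^\circ$, this completes the proof of Theorem 3. ∎

At $\rho^2=1.5$ and $b=-0.26$, numerical quadrature gives the value $0.31258$. Theorem 3 itself does not rely on this computation.

## 7. Discussion

We have located the asymptotic constant in the reverse Gaussian isoperimetric problem between $0.3125$ and $0.3159$, and identified it for circumscribed polyhedra. The remaining gap has a simple description. Since $\|G\|_2=1/2$, the ratio of our two bounds is the largest cosine in $L^2(\mathbb R)$ between a normal density and a shifted and rescaled Gumbel density. A set attaining the upper bound would need facets that become lower as the radius grows. We expect that varying the heights brings no gain, and conjecture that $\Gamma_n/n^{1/4}\to\kappa$. A proof seems to require an inequality relating the heights seen at two different radii.

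## 8. Supplement: Proofs of Technical Results

### 8.1. Proof of Lemma 3.3

Let $\mathcal L=\partial_s-\frac12\Delta_x$. The functions $F$, $\Phi(\eta_i)$ and $g_i$ are heat extensions of indicators, so $\mathcal L$ annihilates them. The gradient of $\Phi(\eta_i)$ is parallel to $v_i$, while that of $g_i$ is orthogonal to $v_i$. Since $\operatorname{ent}''(p)=-1/p$,
$$\mathcal L\operatorname{ent}(F)=\frac{|\nabla F|^2}{2F},\qquad \mathcal LD=\frac1{2s}\sum_ig_i\,\varphi(\eta_i)\lambda(\eta_i).$$

We have two expressions for $\nabla F$. Differentiating the Gaussian density gives $\nabla F=Fb/\sqrt s$. The divergence theorem gives $\nabla F=-s^{-1/2}\sum_ig_i\varphi(\eta_i)v_i$. Taking their inner product,
$$\frac{|\nabla F|^2}F=-\frac1s\sum_ig_i\,\varphi(\eta_i)\,v_i\cdot b .$$
Thus $\mathcal L(D-\operatorname{ent}(F))=R/(2s)$.

Let $W$ be either $D$ or $\operatorname{ent}(F)$, and let $B$ be a Brownian motion. The process $W(s_0-t,x+B_t)$ is bounded and has drift $-\mathcal LW\le0$. It tends to zero as $t\uparrow s_0$, because the martingales given by $F$ and $\Phi(\eta_i)$ converge to indicators. By Itô's formula, localization and monotone convergence,
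$$W(s_0,x)=\int_0^{s_0}\mathbb E\,\mathcal LW\big(s,x+\sqrt{s_0-s}\,Z\big)\,ds .$$
Subtracting the two identities proves the lemma. ∎

### 8.2. Proof of Proposition 5.1

**Step 1: the hypothesis of Theorem 2.** By Lemma 3.2, $\operatorname{Per}(K_t)\ge\varepsilon\omega$ for $0\le t\le\varepsilon/\omega$. Hence $\mathbb P(f(Z)\le1)\ge\varepsilon^2$. The Gaussian Poincaré inequality gives $\operatorname{Var}f(Z)\le1$, so $\mathbb Ef(Z)\le1+1/\varepsilon$. Since $z\cdot\nabla f(z)\le f(z)+\omega/\varepsilon$, we obtain $H\le3\omega/\varepsilon$.

**Step 2: integrating over the layer.** For $0<s<1$, let $X\sim N(0,(1-s)I)$ and $Z,Z'\sim\gamma$ be independent. Put
$$Y=X+\sqrt sZ,\qquad Y'=X+\sqrt sZ',\qquad\nu=\nabla f(Y),\qquad\eta=\nu\cdot Z.$$
Then $Y$ and $Y'$ are $(1-s)$-correlated. Define
$$A=\{z:f(X+\sqrt sz)\le f(Y)\},\qquad V=\gamma(A),\qquad b=\frac1V\int_Az\,d\gamma(z).$$
Note that $A\subseteq\{z:\nu\cdot z\le\eta\}$. Let $\Omega$ be the event $\{0\le f(Y)\le\varepsilon/\omega\}$, and set
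$$\xi_s=\big(\lambda(\eta)+\nu\cdot b\big)_+\mathbf 1_\Omega .$$

Given $X$, the maximizing index at $Y$ and the value $f(Y)$ have joint density
$$s^{-1/2}g_i(s,X)\,\varphi(\eta_i)\quad\text{at }(i,t),\ t\ge0,\tag{8.1}$$
where $g_i$ and $\eta_i$ are computed for $K_t$. Apply Lemma 3.3 to $K_t$, bound each term of $R$ by its positive part, and integrate in $t$. This gives
$$\omega\int_0^{\varepsilon/\omega}\mathcal E_n(a,t)\,dt\le\frac\omega2\int_0^{a/\omega^2}\frac{\mathbb E\xi_s}{\sqrt s}\,ds=\frac12\int_0^a\frac{\mathbb E\,\xi_{\alpha/\omega^2}}{\sqrt\alpha}\,d\alpha .$$
By dominated convergence, two facts will finish the proof. The first is that $\mathbb E\xi^2_{\alpha/\omega^2}$ is bounded uniformly in $n$ and $\alpha\le a$. The second is that $\xi_{\alpha/\omega^2}\to0$ in probability for each fixed $\alpha>0$. From now on, $s=\alpha/\omega^2$.

**Step 3: second moments.** Given $X$, the law of $f(Y)$ is continuous, so $V$ is uniform on $(0,1)$. Jensen's inequality gives $e^{\theta\cdot b}\le e^{|\theta|^2/2}/V$ for every $\theta\in\mathbb R^n$. Taking $\theta=b$ yields $|b|^2\le2\log(1/V)$.

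Given $Y$, the variable $\eta$ is normal with mean $\sqrt s\,\nu\cdot Y$ and variance $1-s$. On $\Omega$, this mean lies in $[0,2\sqrt a/\varepsilon]$. Since $\lambda(\eta)\le1+|\eta|$, the second moments of $\xi_s$ are uniformly bounded.

**Step 4: convergence in probability.** Fix $L\ge1$, and let
$$\Omega_L=\Omega\cap\{|\eta|\le L/2,\ V\ge1/L\}.$$
By Step 3, $\mathbb P(\Omega\setminus\Omega_L)\to0$ as $L\to\infty$, uniformly in $n$. On $\Omega_L$, Lemma 3.4 gives
$$\xi_s\le L\varphi(L/2)+L(L+1)\,W,\tag{8.2}$$
where
$$W=\mathbb P\big(f(Y')\le f(Y)<f(Y'-L\sqrt s\,\nu)\,\big|\,X,Y\big).$$
For every $\delta>0$,
$$\mathbb E[W\mathbf 1_{\Omega_L}]\le\mathbb P\big(f(Y'-L\sqrt s\,\nu)-f(Y')>\delta\sqrt s\big)+\mathbb P\big(\Omega,\ \eta\le L,\ 0\le f(Y)-f(Y')\le\delta\sqrt s\big).$$
The first probability tends to zero by Theorem 2 and Markov's inequality.

For the second, condition on $X$ and $Y'$. By (8.1) and Lemma 3.1(a), applied to $(K_t-X)/\sqrt s$, the density of $f(Y)$ restricted to $\Omega\cap\{\eta\le L\}$ is at most $(L+1)/\sqrt s$. So the second probability is at most $(L+1)\delta$.

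Since $\delta$ is arbitrary, $\mathbb E[W\mathbf 1_{\Omega_L}]\to0$. Letting $n\to\infty$ and then $L\to\infty$ in (8.2) shows that $\xi_s\to0$ in probability. ∎

### 8.3. Proof of Proposition 5.2

Write $K$ for $K_{t_n}$. Fix $a\in\mathbb N$, put $s=a/\omega^2$, and let $X,Y$ be as in Section 8.2. Let $\psi\ge0$ be continuous with compact support, and set
$$\tilde u=\frac{|X|}{\sqrt{1-s}}-\sqrt n .$$
Given $Y=y$, the vector $X/\sqrt{1-s}$ has the law of $\sqrt{1-s}\,y+\sqrt sZ$. Its squared norm differs from $|y|^2$ by
$$s(|Z|^2-|y|^2)+2\sqrt{s(1-s)}\;y\cdot Z.$$
When $|y|-\sqrt n$ is bounded, this difference is $O_{\mathbb P}(n^{1/4})$. Therefore
$$\tilde u-(|y|-\sqrt n)\to0\quad\text{in probability},\tag{8.3}$$
uniformly over such $y$.

**Step 1: the boundary term.** Let $\mu(\eta)=\operatorname{ent}(\Phi(\eta))/\varphi(\eta)$. This function is positive and continuous, and $\eta\mu(\eta)\to1$ as $\eta\to\infty$. By definition, $D(s,x)$ is the integral over $\partial K$ of $\sqrt s\,\mu(\eta_i)$ against the $N(x,sI)$ density, where $i$ is the facet containing the point of integration. By Bayes' rule,
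$$\mathbb E[\psi(\tilde u)D(s,X)]=\frac{\sqrt a}\omega\int\mathbb E\big[\psi(\tilde u)\mu(\eta_i)\mid Y=y\big]\,d\sigma_K(y).$$
Given $Y=y$, the variable $\eta_i$ is normal with mean $\sqrt s\,h(y)=\sqrt a\,\rho$ and variance $1-s$. By (8.3), weak convergence and nonnegativity,
$$\liminf_n\mathbb E[\psi(\tilde u)D(s,X)]\ge\int\psi(u)\,\sqrt a\;\mathbb E\,\mu(\sqrt a\,\rho+Z_1)\,d\sigma .\tag{8.4}$$

**Step 2: the entropy term.** For $p\in[0,1]$,
$$\operatorname{ent}(p)=\inf_{c\in\mathbb Q}\big(cp+e^{-c-1}\big).$$
Fix $c\in\mathbb Q$. Since $F(s,X)=\mathbb P(Y\in K\mid X)$,
$$\mathbb E[\psi(\tilde u)\operatorname{ent}F(s,X)]\le\mathbb E\big[\psi(\tilde u)\big(c\mathbf 1_K(Y)+e^{-c-1}\big)\big]\longrightarrow\int\psi\,(cP+e^{-c-1})\,w\,du .\tag{8.5}$$
The limit follows from (8.3) and the identity $\mathbb P(Y\in K\mid|Y|=\sqrt n+u)=\mathbb P(U_n\ge u)$.

**Step 3: conclusion.** By (5.1), the right side of (8.4) is at most the limit in (8.5). Letting $a\to\infty$ and applying Fatou's lemma,
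$$\int\frac{\psi(u)}\rho\,d\sigma\le\int\psi\,(cP+e^{-c-1})\,w\,du .$$
This holds for all such $\psi$ and all rational $c$. Hence $m_{-1}$ exists, and $m_{-1}\le w\operatorname{ent}(P)$ almost everywhere. Since $\rho\in[\varepsilon,2/\varepsilon]$, the densities $m_0$ and $m_1$ exist as well.

Finally, passing to the limit in (5.2) gives $\int\psi\,m_1=\mathbb E[\psi(U)w(U)]$. Because $w>0$ on $\mathbb R$, the law of $U$ restricted to $\mathbb R$ has density $m_1/w$. Thus $P$ is locally absolutely continuous, and $m_1=-wP'$. ∎
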